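\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,yhmath,hyperref}
\numberwithin{equation}{section}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}_q}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ur}{\widehat{U}_r}
\newcommand{\Uqr}{\widehat{U}_{q,r}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\widehat{\otimes}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\renewcommand{\labelenumi}{(\roman{enumi})}

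\begin{document}

\title{Affinoid quantum groups and a $p$-adic Drinfeld theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a $p$-adic analytic form of Drinfeld's rigidity theorem for the quantized enveloping algebra of a semisimple Lie algebra, for $p$ odd and very good. The completion of radius $r$ of the quantum group is isomorphic to the classical affinoid enveloping algebra, compatibly with highest weights, if and only if $|q-1|r<|p|^{1/(p-1)}$. We deduce that for $|q-1|<|p|^{1/(p-1)}$ the integral representations of the quantum group and of the Chevalley group form equivalent categories. For $q$ closer to $1$ we show that the two coproducts differ by a convergent twist, and we use it to quantize Banach distribution algebras of $G(\Z_p)$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
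Soibelman \cite{So} proposed that the algebras governing locally analytic representations of $p$-adic groups \cite{ST} should have quantum deformations. Analytic versions of the quantized enveloping algebra $U_q=U_q(\g)$ have since been built by Lyubinin \cite{Ly}, Wald \cite{Wa}, Smith \cite{Sm} and Dupr\'e \cite{Du1,Du2}. A basic question is how such algebras compare with the classical ones. For formal power series Drinfeld gave the answer \cite{Dr1,Dr2}: the quantum group is isomorphic to $U(\g)[[\hbar]]$ as an algebra, and the two coproducts differ by a twist. Smith raised the $p$-adic problem as a step towards a $p$-adic Drinfeld--Kohno theorem. He obtained an isomorphism of algebras conditionally on a vanishing statement for bounded cohomology, which he left unproved \cite[Section 3.5]{Sm}.

We prove the $p$-adic theorem unconditionally for odd very good primes, and we find its exact range of validity. Put $\theta=|p|^{1/(p-1)}$. For $r\geq1$ let $\Ur$ be the completion of $U(\g)$ in which a Chevalley basis has norm $r$. These are the affinoid enveloping algebras of Ardakov and Wadsley \cite{AW}. Let $\Uqr$ be the analogous completion of $U_q$. Our main result is that there is an isometric isomorphism of algebras
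$$
\Uqr\cong\Ur\qquad\text{whenever}\qquad |q-1|\,r<\theta .
$$
It is the identity on the Cartan subalgebra and it matches the finite dimensional simple modules by their highest weights, see Theorem \ref{iso}. If $|q-1|r\geq\theta$, there is not even a homomorphism $U_q\to\Ur$ which matches these modules, see Theorem \ref{sharp}. In the stated range, the theory of \cite{AW}, including Beilinson--Bernstein localisation at each radius, therefore applies to the quantum group.

The theorem has an integral counterpart. For $|q-1|<\theta$, the integral form $\A$ of the quantized coordinate algebra is isomorphic to the classical coordinate ring as a coalgebra over the valuation ring, see Theorem \ref{integral}. For example, over $\Z_p$ the representation category of Lusztig's integral form is the same for all $q\equiv1\pmod p$. Both results come from a statement about arbitrary bialgebra deformations of the coordinate ring, Theorem \ref{rigidity}. It shows that Drinfeld's isomorphism can be chosen so that its term of order $n$ in $q-1$ has denominator dividing
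$$
\mu_n=\prod_{\ell\text{ prime}}\ell^{\lfloor n/(\ell-1)\rfloor},
$$
away from $2$ and the primes which are not very good.

We then turn to the coproduct. Under a stronger condition on $q$, which holds if $|q-1|r^2\leq|p|$, we construct a convergent twist $J$ with $\Delta_q=J\Delta J^{-1}$ and with $R$-matrix $J_{21}q^{\Omega}J^{-1}$, where $\Omega$ is the Casimir tensor, see Theorem \ref{twist}. This gives a Hopf algebra quantization of each Banach algebra in the usual presentation of the distribution algebra of $G(\Z_p)$, once $q$ is close enough to $1$, see Theorem \ref{groups}.

Drinfeld's proof uses the vanishing of $H^2(\g,U(\g))$, which fails integrally and so introduces new denominators at successive orders. We move the obstructions into the rational cohomology $H^2(G,S(\g))$ of the group scheme, which vanishes integrally by a theorem of Andersen and Jantzen \cite{AJ}. To do this we allow only those changes of basis in the coordinate ring which are formal oscillatory operators with denominators $\mu_n$. The key points are that the method of stationary phase preserves these denominators, and that every deformation can be written in terms of such operators.

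Over $\mathbb R$ and $\mathbb C$, formal oscillatory operators appear in the work of Voronov \cite{Vo} and Karabegov \cite{Ka}, and they are closely tied to the natural star products of Gutt and Rawnsley \cite{GR}. The groups used in \ref{cubical} are modelled on the cube groups of Host and Kra \cite{HK}. The closest earlier estimates that we know are those of Alekseev, Podkopaeva and \v Severa \cite{APS} for associators, which have the larger exponent $p/(p-1)^2$ in place of $1/(p-1)$. For $\mathfrak{sl}_n$, Appel and Gautam \cite{AG} gave an explicit formal isomorphism.

\subsection{Future research}
We do not treat $p=2$ or primes that are not very good. The associator produced in Theorem \ref{twist} depends on $\g$. We do not identify it with a universal associator, and its relation with the $p$-adic Knizhnik--Zamolodchikov equation, asked about in \cite{Sm}, remains open. Finally, in Theorem \ref{groups} the allowed $q$ depend on the radius, so it does not settle Soibelman's conjectures on Fr\'echet distribution algebras.

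\subsection{Structure of the paper}
Section 2 introduces the algebras and the cohomological input. In Section 3 we develop the integral calculus of oscillatory maps. In Section 4 we use it to trivialise deformations of the coordinate ring as coalgebras. In Section 5 we specialise the formal parameter to $q-1$ and prove the analytic results.

\subsection{Conventions and notation}
Fix a root system with simple roots $\alpha_i$, weight lattice $P$, root lattice $Q$ and half sum of positive roots $\rho$. Let $N$ be the product of $2$ and the primes which are not very good. These are $3$ if there is an exceptional component, $5$ if there is a component $E_8$, and the prime divisors of $n+1$ for each component $A_n$. Put $\Bbbk=\Z[1/N]$. Let $G$ be the simply connected Chevalley group scheme over $\Bbbk$, with split maximal torus $\T$, coordinate ring $\Of=\Of(G)$ and Lie algebra $\g$. The Chevalley generators are $e_i,f_i,h_i$.

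The invariant form $\langle\,,\rangle$ gives short roots squared length $2$, and $d_i=\langle\alpha_i,\alpha_i\rangle/2$. Since the $d_i$ and $|P/Q|$ are units in $\Bbbk$, the form attaches to each $\lambda\in P$ an element $H_\lambda\in\operatorname{Lie}\T$, and its Casimir tensor $\Omega$ lies in $\g\ot\g$.

Throughout, $L$ is a complete non-archimedean field of characteristic $0$, with valuation ring $R$ and residue characteristic $p>0$, and we assume $p\nmid N$. We fix $q\in R$ with $|q-1|<1$, not a root of unity, and put $q_i=q^{d_i}$. Powers with exponent in $\Bbbk$ are defined by the binomial series.

We write $\fa_n=\mu_n^{-1}\Bbbk\subset\Q$. Then
\begin{equation}\label{weights}
\fa_m\fa_n\subseteq\fa_{m+n},\qquad \frac1{(n+1)!}\in\fa_n,\qquad |\mu_n|^{-1}=|p|^{-\lfloor n/(p-1)\rfloor}\leq\theta^{-n}.
\end{equation}
A subscript $\Q$, $R$ or $L$ denotes extension of scalars. For linear maps from a coalgebra to an algebra, $*$ denotes convolution.

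\section{Preliminaries}

\subsection{Affinoid enveloping algebras}\label{affinoid}
Let $K$ be a smooth affine group scheme over $\Bbbk$, with Lie algebra $\kk$ and augmentation ideal $\m\subset\Of(K)$. Choose $y_1,\dots,y_D\in\m$ lifting a basis of $\m/\m^2$. The $\m$-adic completion of $\Of(K)$ is $\Bbbk[[y]]$, and we define functionals $\partial^\alpha$ on it by $\partial^\alpha(y^\beta)=\alpha!\,\delta_{\alpha\beta}$. The invariant vector fields and the $\partial/\partial y_i$ are two bases of the same $\Bbbk[[y]]$-module. Hence the $\partial^\alpha$ with $|\alpha|\leq n$ form a $\Bbbk$-basis of the PBW filtration step $F_nU(\kk)$. The \emph{symbol} of $u=\sum c_\alpha\partial^\alpha$ is the polynomial $u(e^{\eta\cdot y})=\sum c_\alpha\eta^\alpha$.

Now take $K=G$ and a real number $r\geq1$. We define
$$
\Ur=\Big\{\sum c_\alpha\partial^\alpha : c_\alpha\in L,\ |c_\alpha|r^{|\alpha|}\to0\Big\},\qquad \Big\|\sum c_\alpha\partial^\alpha\Big\|=\max|c_\alpha|r^{|\alpha|}.
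$$
Ordered monomials in a Chevalley basis give the same space and norm. It is a Banach Hopf algebra, and $[F_m,F_n]\subseteq F_{m+n-1}$ gives
\begin{equation}\label{comm}
\|ab-ba\|\leq r^{-1}\|a\|\,\|b\|.
\end{equation}

Let $\widehat\Of$ be the completion of $\Of_L$ for the norm with unit ball $\Of_R$. Evaluation on the $y^\beta$ shows that $\Ur$ embeds in the convolution algebra of bounded functionals on $\widehat\Of$. It also shows that an element of $\Ur$ is determined by its action on the finite dimensional simple modules $V(\lambda)$. The same holds for completed tensor powers of $\Ur$. Conversely $U(\g)$ separates the elements of $\widehat\Of$, by Krull's intersection theorem, because $\widehat\Of$ is a Noetherian domain.

\subsection{Completions of the quantum group}\label{quantum}
Let $U_q$ be the simply connected quantized enveloping algebra over $L$, with the conventions of \cite[2.1]{Du1}. It has generators $E_i,F_i$ and $K_\lambda$ $(\lambda\in P)$, the $K_\lambda$ are grouplike, and
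$$
\Delta_q(E_i)=E_i\ot1+K_{\alpha_i}\ot E_i,\qquad \Delta_q(F_i)=F_i\ot K_{-\alpha_i}+1\ot F_i .
$$
Its finite dimensional modules of type $\mathbf 1$ are direct sums of the simple modules $V_q(\lambda)$, and $V_q(\lambda)$ has the same character as $V(\lambda)$ \cite{Ja1}.

Let $E_\beta$ be Lusztig's root vectors for a fixed reduced expression of the longest element, and let $F_\beta$ be their images under the involution exchanging $E_i$ and $F_i$. Every non-simple positive root $\alpha$ is a sum $\beta+\gamma$ of positive roots such that
\begin{equation}\label{LS}
E_\gamma E_\beta-q^aE_\beta E_\gamma=c(q)E_\alpha ,
\end{equation}
where $a\in\Z$, $c\in\Z[v^{\pm1}]$, and $\pm c(1)$ is the Chevalley structure constant of the pair \cite[Theorem 4.2]{BKM}. In particular $c(1)\in\Bbbk^\times$. The $F_\beta$ satisfy the same relation.

Put $Y_i=(K_{\alpha_i}-1)/(q_i-1)$.

\begin{definition}
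Suppose $r\geq1$ and $|q-1|r<1$. Then $\Uqr$ is the Banach space of series $\sum c_{\mathbf{abc}}F^{\mathbf a}Y^{\mathbf b}E^{\mathbf c}$ in the ordered monomials in the $F_\beta$, $Y_i$ and $E_\beta$, such that $|c_{\mathbf{abc}}|r^{|\mathbf a|+|\mathbf b|+|\mathbf c|}\to0$. The norm is the maximum of these numbers.
\end{definition}

For $\lambda=\sum m_i\alpha_i\in P$ we have $m_i\in\Bbbk$, and we expand $K_\lambda=\prod_i(1+(q_i-1)Y_i)^{m_i}$. By the PBW theorem this embeds $U_q$ in $\Uqr$ as a dense subspace.

\subsection{Quantized coordinate rings}\label{coordinate}
Let $\mathbf O$ be Lusztig's quantized coordinate ring \cite{Lu}. It is a Hopf algebra over $\Z[v^{\pm1}]$, free on the dual canonical basis, and at $v=1$ it gives the coordinate ring of the Chevalley group. Setting $v=q$ we obtain the $R$-Hopf algebra $\A$. The algebra $\Of_q=\A\ot_RL$ is the direct sum of the spaces of matrix coefficients of the $V_q(\lambda)$. We write $\widehat{\Of_q}$ for its completion with respect to $\A$.

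\begin{definition}
A \emph{deformation} of $\Of$ is a topological bialgebra $H$ over $\Bbbk[[t]]$, together with an identification of $\Bbbk[[t]]$-modules $H=\Of[[t]]$ which is a bialgebra isomorphism modulo $t$.
\end{definition}

We denote the structure maps of $H$ by $m_H,\Delta_H,\varepsilon_H$, and put $\m_H=\ker\varepsilon_H$ and $H_\Q=\Of_\Q[[t]]$. The \emph{standard deformation} is obtained from $\mathbf O$, with its basis, by setting $v=1+t$ and completing. On it $E_i,F_i,K_\lambda$ are functionals with values in $\Bbbk[[t]]$, congruent to $e_i,f_i,\varepsilon$ modulo $t$. Restriction to the Cartan part is a bialgebra map $\res_H:H\to\Of(\T)[[t]]$, which lifts the restriction map $\res:\Of\to\Of(\T)$.

\subsection{Vanishing of cohomology}\label{vanishing}
By $H^i(K,M)$ we mean the cohomology of the complex of regular cochains $K^i\to M$.

\begin{lem}
For the adjoint action and all $i>0$, $n\geq0$, the groups $H^i(G,F_nU(\g))$, $H^i(G,F_nU(\g\oplus\g))$ and $H^i(\T,F_nU(\g))$ vanish.
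\end{lem}

\begin{proof}
The case of $\T$ is clear. For $G$, it is enough to treat the graded pieces $S^a(\g)\ot S^b(\g)$. Modulo a prime $\ell\nmid N$ we have $\g\cong\g^*$, and $S^a(\g^*)$ has a good filtration \cite[4.4]{AJ}, \cite[II.4.22]{Ja2}. Good filtrations are preserved by tensor products \cite[II.4.21]{Ja2}. Finally, a $G$-module which is free of finite rank over $\Bbbk$, and whose reductions all have good filtrations, has no higher cohomology \cite[II.B.9]{Ja2}.
\end{proof}

\section{Oscillatory maps}

In this section $C$ is a commutative torsion-free $\Bbbk$-algebra. Congruences modulo $t^n$ are taken with rational coefficients.

\subsection{Waves}\label{waves}
Let $\zeta$ be a finite family of variables. By \eqref{weights}, the series $\sum_{n\geq0}t^nc_n$ with $c_n\in\fa_nC[\zeta]$ form a ring, which we call $\Lambda$. We give $t$ degree $-1$ and each $\zeta_i$ degree $1$. A series has degree $\leq d$ if all its monomials do.

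\begin{definition}
A \emph{phase} is an element of $\Lambda$ which is homogeneous of degree $1$. An \emph{amplitude} is an element of $\Lambda$ of degree $\leq0$ which is congruent to $1$ modulo $t$. A \emph{wave} over $C$ is a series $ge^f\in C_\Q[[\zeta,t]]$, where $g$ is an amplitude and $f$ is a phase.
\end{definition}

Waves form a group under multiplication. They are preserved by homomorphisms of the coefficient algebra, and by linear substitutions in $\zeta$ with coefficients in $C$. The phase of a wave $w$ is the part of degree $1$ in $\log w$. So $w$ modulo $t^n$ determines $f$ and $g$ modulo $t^n$, and a $t$-adic limit of waves is a wave. We also get the following.

\begin{lem}
Let $n\geq1$. A wave which is congruent to $1$ modulo $t^n$ is congruent to $1+t^nc$ modulo $t^{n+1}$, where $c\in\fa_nC[\zeta]$ is a polynomial of degree at most $n+1$. Every such $c$ occurs.
\end{lem}

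\begin{proof}
We have $f\equiv0$ and $g\equiv1$ modulo $t^n$, and $c$ is the sum of their coefficients of $t^n$. The phase supplies the terms of $c$ of degree $n+1$, and the amplitude supplies the others.
\end{proof}

\subsection{Integral stationary phase}\label{phase}
Let $\eta$ and $y$ be two families of $D$ variables, paired by $\langle\eta^\alpha,y^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$. If $u$ is a wave in $\eta$ with $u\equiv1\pmod t$, then its coefficient of $t^n$ is a polynomial of degree at most $2n$. Hence $u$ can be paired with any power series in $y$.

\begin{prop}
Let $u$ be a wave over $C$ in the variables $\eta$ with $u\equiv1\pmod t$, and let $w$ be a wave over $C[[y]]$ in the variables $\zeta$. Then $\langle u,w\rangle$ is a wave over $C$.
\end{prop}

\begin{proof}
Write $u=ae^s$ and $w=ge^f$, so that $s\equiv0\pmod t$. The equations
$$
\bar\eta=\nabla_yf(\bar y),\qquad \bar y=\nabla_\eta s(\bar\eta)
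$$
can be solved by $t$-adic iteration, starting from $\bar y=0$. The entries of $\bar y$ and $\bar\eta$ lie in $\Lambda$. They are homogeneous of degree $0$ and $1$ respectively, and $\bar y\equiv0\pmod t$. Write
$$
s(\bar\eta+\eta)=s(\bar\eta)+\bar y\cdot\eta+\tilde s,\qquad f(\bar y+y)=f(\bar y)+\bar\eta\cdot y+\tilde f .
$$
Then $\tilde s=\sum_{|\alpha|\geq2}s_\alpha\eta^\alpha$ and $\tilde f=\sum_{|\beta|\geq2}f_\beta y^\beta$, where $s_\alpha\in\Lambda$ is homogeneous of degree $1-|\alpha|$ and $f_\beta\in\Lambda$ is homogeneous of degree $1$. Under the pairing, translation in one set of variables is adjoint to multiplication by an exponential in the other. Therefore
$$
\langle u,w\rangle=e^{-\bar y\cdot\bar\eta}\big\langle u(\bar\eta+\eta)e^{-\bar y\cdot\eta},\,w(\bar y+y)e^{-\bar\eta\cdot y}\big\rangle=g'e^{f'},
$$
where
$$
f'=s(\bar\eta)+f(\bar y)-\bar y\cdot\bar\eta,\qquad g'=\big\langle a(\bar\eta+\eta)e^{\tilde s},\,g(\bar y+y)e^{\tilde f}\big\rangle .
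$$
Clearly $f'$ is a phase and $g'\equiv1\pmod t$. It remains to check that $g'$ has degree $\leq0$ and lies in $\Lambda$.

Give each $\eta_i$ degree $\frac12$ and each $y_i$ degree $-\frac12$. The pairing preserves degrees. The terms $s_\alpha\eta^\alpha$ and $f_\beta y^\beta$ have degrees $1-|\alpha|/2\leq0$ and $1-|\beta|/2\leq0$. The two translated amplitudes also have degree $\leq0$. So $g'$ has degree $\leq0$.

Next expand both exponentials. Each term of $g'$ is an element of $\Lambda$ multiplied by a number
$$
\frac{\gamma!}{\prod_\alpha m_\alpha!\,\prod_\beta n_\beta!},\qquad\text{where}\quad \sum m_\alpha\alpha\leq\gamma\quad\text{and}\quad\sum n_\beta\beta\leq\gamma
$$
componentwise. Only finitely many terms contribute modulo a given power of $t$. Since multinomial coefficients are integers, $\prod_\alpha(m_\alpha!)^{|\alpha|}$ divides $\gamma!$. As every $|\alpha|\geq2$, it follows that $(\prod m_\alpha!)^2$ divides $\gamma!$. In the same way $(\prod n_\beta!)^2$ divides $\gamma!$. Comparing valuations at each prime, we see that the displayed number is an integer. Hence $g'\in\Lambda$.
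\end{proof}

\subsection{Oscillatory maps}\label{oscillatory}
Let $K$ be as in \ref{affinoid}, and let $\varphi:\Of(K)\to C$ be an algebra homomorphism, that is, a point of $K(C)$. We extend linear maps $\Of(K)\to C_\Q[[t]]$ coefficientwise to series in $t$ and $\zeta$.

\begin{prop}
Let $\Theta:\Of(K)\to C_\Q[[t]]$ be a linear map with $\Theta\equiv\varphi\pmod t$. The following are equivalent:
\begin{enumerate}
\item $\Theta$ sends waves to waves;
\item $\Theta(e^{\sum\zeta_ib_i})$ is a wave for every finite family $b_i\in\Of(K)$;
\item $\Theta=u*\varphi$, where $u\in(C_\Q\ot U(\kk))[[t]]$ and the symbol of $u$ is a wave congruent to $1$ modulo $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $u=\Theta*(\varphi\circ S)=\sum t^nu_n$, where $S$ is the antipode. Then $u$ is the algebra homomorphism $(\id\ot\varphi S)\Delta:\Of(K)\to\Of(K)\ot C$ followed by the $C$-linear extension of $\Theta$. So $u(e^{\sum\zeta_ib_i})$ is obtained by a linear substitution from a series as in (ii), and is a wave. If all $b_i\in\m$, this wave is congruent to $1$ modulo $t$, so its coefficient of $t^n$ has degree at most $2n$. Looking at the coefficient of $\zeta_1\cdots\zeta_{2n+1}$ we find $u_n(\m^{2n+1})=0$. Thus $u_n\in C_\Q\ot U(\kk)$, and taking $b_i=y_i$ gives (iii).

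Assume (iii). For $b\in\Of(K)$ let $b^\varphi\in C[[y]]$ be the Taylor expansion at the identity of $k\mapsto b(k\varphi)$. Then $b\mapsto b^\varphi$ is an algebra homomorphism, and $\Theta(b)$ is the pairing of the symbol of $u$ with $b^\varphi$. Now (i) follows from Proposition \ref{phase}.
\end{proof}

\begin{definition}
A map $\Theta$ satisfying these conditions is \emph{oscillatory over $\varphi$}. When $C=\Bbbk$ and $\varphi=\varepsilon$ we call it an \emph{oscillatory functional}.
\end{definition}

\begin{cor}
\begin{enumerate}
\item Algebra homomorphisms are oscillatory. So are composites, tensor products, convolutions and $t$-adic limits of oscillatory maps.
\item If $\Theta=\sum t^n\Theta_n$ is oscillatory, then $\Theta_n(\Of(K))\subseteq\fa_nC$.
\item If $\Theta$ is oscillatory and $\Theta\equiv\varphi\pmod{t^n}$ with $n\geq1$, then
$$
\Theta\equiv\varphi+t^nv*\varphi\pmod{t^{n+1}}\qquad\text{with}\quad v\in C\ot\fa_nF_{n+1}U(\kk).
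$$
Every such $v$ occurs.
\item The inverse of an oscillatory map over the identity is oscillatory. So is the convolution inverse of an oscillatory functional.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), use condition (i) of the Proposition for composites and limits, and condition (iii) for tensor products. A convolution is a composite of these and of algebra homomorphisms. For (ii), the part of the wave $\Theta(e^{\zeta b})$ which is linear in $\zeta$ is $\zeta\Theta(b)$, and it lies in $\Lambda$. Part (iii) is Lemma \ref{waves} applied to the symbol. Part (iv) follows from (i) and (iii) by successive approximation.
\end{proof}

\subsection{Functionals of degree one}\label{degreeone}
Let $\F$ be the space of series $\sum_{n\geq0}t^nu_n$ with $u_n\in\fa_nF_{n+1}U(\g)$, regarded as functionals on $\Of$.

\begin{lem}
Let $\Theta:\Of\to\Of_\Q[[t]]$ be oscillatory over the identity, with $\varepsilon\circ\Theta=\varepsilon$. If $u\in\F$, then $u\circ\Theta\in\F$.
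\end{lem}

\begin{proof}
Let $b_i\in\m$ and write $\Theta(e^{\sum\zeta_ib_i})=ge^f$. Applying $\varepsilon$ gives $1$, so $f$ vanishes at the identity. Hence $\partial^\alpha(ge^f)$ is a sum of products of one derivative of $g$ and at most $|\alpha|$ derivatives of $f$, all evaluated at the identity. It therefore lies in $\Lambda$ and has degree $\leq|\alpha|$. It follows that $u(ge^f)$ lies in $\Lambda$ and has degree $\leq1$. So its coefficient of $t^n$ is a polynomial over $\fa_n$ of degree at most $n+1$. As in the proof of Proposition \ref{oscillatory}, the coefficient of $t^n$ in $u\circ\Theta$ then kills $\m^{n+2}$. Taking $b_i=y_i$ shows that it lies in $\fa_nF_{n+1}U(\g)$.
\end{proof}

\section{Deformations of coordinate rings}

\subsection{Cubical maps}\label{cubical}
We need a substitute for oscillatory maps which makes sense for noncommutative algebras. Let $A$ be a $\Bbbk[t]$-algebra which is \emph{almost commutative}, meaning that $[A,A]\subseteq tA$. Put $A_m=A[\tau_1,\dots,\tau_m]/(\tau_1^2,\dots,\tau_m^2)$ with central variables, and write $\tau_I=\prod_{i\in I}\tau_i$. Let $\W_m(A)\subseteq A_m^\times$ be the subgroup generated by the elements
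$$
1+t^{|I|-1}a\tau_I\qquad(a\in A,\ I\neq\emptyset).
$$
Let $\mathcal D_m(A)$ be the subring $\sum_It^{|I|}A\tau_I$ of $A_m$.

Order the non-empty subsets $I$ totally, with smaller subsets first. Every element of $A_m$ with constant term $1$ is uniquely an ordered product $\prod_I(1+c_I\tau_I)$. The $c_I\in A$ are noncommutative polynomials over $\Z$ in the coefficients of the element.

\begin{lem}
\begin{enumerate}
\item The product $\prod_I(1+c_I\tau_I)$ lies in $\W_m(A)$ if and only if $c_I\in t^{|I|-1}A$ for all $I$. In particular $\W_m(A)$ is $t$-adically closed.
\item The group $\W_m(A)$ normalises $\mathcal D_m(A)$, and it contains $1+t^{|I|-1}\tau_I\mathcal D_m(A)$ for each $I\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
For generators $1+x$ and $1+x'$ of types $I$ and $I'$ we have
$$
(1+x)(1+x')=(1+x')(1+x)(1+[x,x']).
$$
By almost commutativity the last factor is either $1$ or a generator of type $I\sqcup I'$. Generators of the same type multiply additively. So any word can be put in order, which proves (i). For (ii), note that $(1+x)b(1+x)^{-1}=b+[x,b]$, and that $[x,b]\in\mathcal D_m(A)$ for $b\in\mathcal D_m(A)$. Finally, since $\tau_I^2=0$, each element of $1+t^{|I|-1}\tau_I\mathcal D_m(A)$ is a product of generators.
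\end{proof}

\begin{definition}
A $\Bbbk[t]$-linear map $\Psi:A\to A'$ of almost commutative algebras is \emph{cubical} if $\Psi(\W_m(A))\subseteq\W_m(A')$ for all $m\geq0$.
\end{definition}

Algebra homomorphisms are cubical, and so are composites of cubical maps.

\begin{prop}
\begin{enumerate}
\item The inverse of a bijective cubical map is cubical.
\item For $b\in A$, the map $\nu_b:A[x]\to A$ given by $ax^k\mapsto b^ka$ is cubical.
\item Let $C$ be commutative and torsion-free. A cubical map $\Psi:\Of(K)[[t]]\to C[[t]]$ which lifts an algebra homomorphism is oscillatory.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $W'\in\W_m(A')$. Suppose that $W\in\W_m(A)$ is such that $\Psi(W)$ agrees with $W'$ in $\tau$-degrees less than $k$. By the Lemma,
$$
\Psi(W)^{-1}W'=1+\sum_{|I|=k}t^{k-1}a'_I\tau_I+(\text{terms of higher }\tau\text{-degree}).
$$
Multiplying $W$ by $\prod_I(1+t^{k-1}\Psi^{-1}(a'_I)\tau_I)$ gives agreement in degree $k$ as well. By induction $W'\in\Psi(\W_m(A))$.

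(ii) The group $\W_m(A[x])$ consists of products of elements $1+\delta ax^k$, where $\delta=t^{|I|-1}\tau_I$. Suppose that $W=\nu_b(V)$ lies in $\W_m(A)$. Then
$$
\nu_b\big(V(1+\delta ax^k)\big)=W+\delta b^kWa=W\big(1+\delta\,W^{-1}b^kWa\big),
$$
and this lies in $\W_m(A)$ by part (ii) of the Lemma. We conclude by induction on the length of the product.

(iii) Write $\log\Psi(e^{\sum\zeta_ib_i})=\sum_{\alpha\neq0}\kappa_\alpha\zeta^\alpha/\alpha!$. Fix $\alpha$ and put $m=|\alpha|$. Substitute for each $\zeta_i$ a sum of $\alpha_i$ of the variables $\tau_1,\dots,\tau_m$, using each variable once. The exponential becomes a product of factors $1+\tau_jb_i$, so its image under $\Psi$ is some $\prod(1+c_I\tau_I)\in\W_m(C[[t]])$. The logarithm of this is $\sum c_I\tau_I$. Comparing coefficients of $\tau_1\cdots\tau_m$ gives $\kappa_\alpha\in t^{|\alpha|-1}C[[t]]$.

Write $\kappa_\alpha=t^{|\alpha|-1}(k_\alpha+tk'_\alpha)$ with $k_\alpha\in C$ and $k'_\alpha\in C[[t]]$. By \eqref{weights}, $\sum k_\alpha t^{|\alpha|-1}\zeta^\alpha/\alpha!$ is a phase. The rest of the logarithm is $\sum_{\alpha\neq0}k'_\alpha(t\zeta)^\alpha/\alpha!$. This is a divided power series in $t\zeta$ over $C[[t]]$ without constant term. Its exponential is again a divided power series in $t\zeta$, and hence an amplitude. So condition (ii) of Proposition \ref{oscillatory} holds.
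\end{proof}

\subsection{Normal ordering}\label{ordering}
We can now write an arbitrary deformation in terms of oscillatory maps.

\begin{prop}
Let $H$ be a deformation of $\Of$. There is a $\Bbbk[[t]]$-linear isomorphism $T^\circ:\Of[[t]]\to H$, congruent to the identity modulo $t$, such that:
\begin{enumerate}
\item $T^\circ$, $T^\circ\ot T^\circ$ and $m_H\circ(T^\circ\ot T^\circ)$ are cubical;
\item $\varepsilon_H\circ T^\circ=\varepsilon$, and $T^\circ(\m^k)\subseteq\m_H^k+t^nH$ for all $k$ and $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose generators $b_1,\dots,b_M\in\m$ of the algebra $\Of$, and lifts $\tilde b_i\in\m_H$. Let $S=\Bbbk[x_1,\dots,x_M]$, and let $\mathfrak I$ be the kernel of the map $S\to\Of$ sending $x_i$ to $b_i$. Define a $\Bbbk[t]$-linear map
$$
\nu:S[t]\to H,\qquad x^\alpha\mapsto\tilde b_1^{\alpha_1}\cdots\tilde b_M^{\alpha_M}.
$$
It is the inclusion into $H[x_1,\dots,x_M]$ followed by $\nu_{\tilde b_M},\dots,\nu_{\tilde b_1}$. So it is cubical by Proposition \ref{cubical}(ii).

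We claim that $\nu(\mathfrak I^{2n})\subseteq t^nH$. Let $f_1,\dots,f_{2n}\in\mathfrak I$ and write $\nu(\prod(1+\tau_jf_j))=\prod(1+c_I\tau_I)$. Then $c_I\in t^{|I|-1}H$, and also $c_{\{j\}}=\nu(f_j)\in tH$. So each $c_I$ is divisible by $t^{\lceil|I|/2\rceil}$. The claim follows on taking the coefficient of $\tau_1\cdots\tau_{2n}$.

Since $\Of$ is smooth over $\Bbbk$, there are compatible algebra homomorphisms $\sigma_n:\Of\to S/\mathfrak I^{2n}$ lifting the identity of $\Of$. Define $T^\circ$ to be $\nu\circ\sigma_n$ modulo $t^n$, for each $n$. It is congruent to the identity modulo $t$, hence bijective. Modulo $t^n$ and $\mathfrak I^{2n}$, the map $\sigma_n$ sends each generator of $\W_m(\Of[[t]])$ to the image of a generator of $\W_m(S[t])$. Since $\nu$ is cubical and $\W_m(H)$ is closed, $T^\circ$ is cubical.

The maps $\nu\ot\nu$ and $m_H\circ(\nu\ot\nu)$ are again ordered product maps. They belong to the lists $(\tilde b_i\ot1,\,1\ot\tilde b_j)$ in $H\hot H$ and $(\tilde b_i,\tilde b_j)$ in $H$, each of length $2M$. So they are cubical, and the same argument with $\sigma_n\ot\sigma_n$ completes the proof of (i).

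Finally, $\varepsilon_H\circ\nu$ is evaluation at $x=0$, and evaluation at $x=0$ composed with $\sigma_n$ is $\varepsilon$. So $\sigma_n(\m^k)$ lies in the image of $(x_1,\dots,x_M)^k$, which $\nu$ maps into $\m_H^k$. This gives (ii).
\end{proof}

\subsection{Conjugacy of homomorphisms}\label{conjugacy}
In the next two proofs we regard an element of $\Of(K^j)\ot M$ as a regular function $K^j\to M$. Identities between such functions are checked on points, which we view as functionals.

\begin{lem}
Let $\psi:K\to K'$ be a homomorphism of smooth affine group schemes over $\Bbbk$, such that $H^1(K,F_nU(\kk'))=0$ for all $n$. Let $\Psi:\Of(K')\to\Of(K)_\Q[[t]]$ be oscillatory over $\psi^*$ and compatible with the coproducts. Then $\Psi=u*\psi^**u^{-1}$ for some oscillatory functional $u$ on $\Of(K')$.
\end{lem}

\begin{proof}
Suppose $\Psi\equiv\psi^*\pmod{t^n}$. By Corollary \ref{oscillatory}(iii) there is a regular function $v:K\to\fa_nF_{n+1}U(\kk')$ such that
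$$
k\circ\Psi\equiv(1+t^nv(k))*\psi(k)\pmod{t^{n+1}}
$$
for points $k$ of $K$. Compatibility with the coproducts gives $v(kl)=v(k)+\Ad(\psi k)v(l)$. Hence $v(k)=w-\Ad(\psi k)w$ for some $w\in\fa_nF_{n+1}U(\kk')$. Choose an oscillatory functional $u_n\equiv1+t^nw\pmod{t^{n+1}}$. Then $u_n^{-1}*\Psi*u_n$ satisfies the same hypotheses, and it is congruent to $\psi^*$ modulo $t^{n+1}$. Continuing, we take $u=u_1*u_2*\cdots$.
\end{proof}

\subsection{Integral rigidity}\label{rigidity}
Let $m$ denote the multiplication of $\Of$.

\begin{thm}
Let $H$ be a deformation of $\Of$, and let $T^\circ$ be as in Proposition \ref{ordering}. There is a map $\Theta$, oscillatory over the identity of $\Of$, such that $T=T^\circ\Theta$ has the following properties.
\begin{enumerate}
\item $T$ is an isomorphism of coalgebras $\Of_\Q[[t]]\to H_\Q$. Writing $T=\sum t^nT_n$, we have $T_0=\id$ and $T_n(\Of)\subseteq\fa_n\Of$.
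\item $T^{-1}m_H(T\ot T)=J*m*J^{-1}$ for an oscillatory functional $J$ on $\Of\ot\Of$.
\item If a bialgebra map $\res_H:H\to\Of(\T)[[t]]$ lifting $\res$ is given, then $\Theta$ can be chosen so that $\res_H\circ T=\res$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{ordering} and \ref{cubical}, the three maps
$$
(T\ot T)^{-1}\Delta_HT,\qquad T^{-1}m_H(T\ot T),\qquad \res_H\circ T
$$
are oscillatory when $T=T^\circ$. By Corollary \ref{oscillatory} they remain so when $T$ is composed on the right with an oscillatory map over the identity.

Suppose that $\Delta'=(T\ot T)^{-1}\Delta_HT$ is congruent to $\Delta$ modulo $t^n$, as is the case for $T=T^\circ$ and $n=1$. By Corollary \ref{oscillatory}(iii), there is a regular function $v:G\times G\to\fa_nF_{n+1}U(\g)$ such that
$$
(g\ot k)\circ\Delta'\equiv(1+t^nv(g,k))*gk\pmod{t^{n+1}} .
$$
Coassociativity of $\Delta'$ modulo $t^{n+1}$ says that
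$$
v(g,k)+v(gk,l)=\Ad(g)v(k,l)+v(g,kl).
$$
So $v$ is a $2$-cocycle. By Lemma \ref{vanishing} there is a regular function $w:G\to\fa_nF_{n+1}U(\g)$ with
$$
v(g,k)=w(g)+\Ad(g)w(k)-w(gk).
$$
Choose an oscillatory map $\Theta^{(n)}\equiv\id+t^nw*\id\pmod{t^{n+1}}$. Replacing $T$ by $T\Theta^{(n)}$ subtracts $w(g)+\Ad(g)w(k)-w(gk)$ from $v$. So the new $\Delta'$ is congruent to $\Delta$ modulo $t^{n+1}$. The product $\Theta=\Theta^{(1)}\Theta^{(2)}\cdots$ converges and is oscillatory, and $T=T^\circ\Theta$ intertwines the coproducts. It preserves counits because a counit is unique. The bound on $T_n$ follows from Corollary \ref{oscillatory}(ii). This proves (i).

For (iii), Lemmas \ref{vanishing} and \ref{conjugacy} for $\T\to G$ give $\res_H\circ T=u*\res*u^{-1}$. We compose $T$ on the right with the oscillatory coalgebra automorphism $u^{-1}*\id*u$. Part (ii) is Lemma \ref{conjugacy} for the diagonal $G\to G\times G$, applied to the coalgebra map $T^{-1}m_H(T\ot T)$.
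\end{proof}

\section{Affinoid quantum groups}

\subsection{The denominators of Drinfeld's isomorphism}\label{denominators}
From now on $H$ is the standard deformation, and $T=T^\circ\Theta$ is given by Theorem \ref{rigidity}, including part (iii).

\begin{prop}
The functionals $E_i\circ T$ and $F_i\circ T$ lie in $\F$, and their constant terms are $e_i$ and $f_i$. Moreover $K_\lambda\circ T=(1+t)^{H_\lambda}$.
\end{prop}

\begin{proof}
For $a_1,\dots,a_k\in\m_H$, the formula for the coproduct gives
$$
E_i(a_1\cdots a_k)=K_{\alpha_i}(a_1)\cdots K_{\alpha_i}(a_{k-1})E_i(a_k)\in t^{k-1}\Bbbk[[t]].
$$
By Proposition \ref{ordering}(ii), the coefficient of $t^n$ in $E_i\circ T^\circ$ is therefore a $\Bbbk$-valued functional which kills $\m^{n+2}$. It is a $\Bbbk$-linear combination of the $\partial^\alpha/\alpha!$ with $|\alpha|\leq n+1$. So $E_i\circ T^\circ\in\F$ by \eqref{weights}. Both $T$ and $T^\circ$ preserve counits, so $\varepsilon\circ\Theta=\varepsilon$, and Lemma \ref{degreeone} gives $E_i\circ T\in\F$. The same proof works for $F_i$. Finally, $K_\lambda$ is $\res_H$ followed by evaluation at the point $(1+t)^{H_\lambda}$ of $\T$, and $\res_H\circ T=\res$.
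\end{proof}

\subsection{The isomorphism theorem}\label{iso}
Suppose that $|q-1|<\theta$. By \eqref{weights}, the series $\sum(q-1)^nT_n$ converges in operator norm, and it is at distance less than $1$ from the identity. It therefore defines an isometric isomorphism of Banach coalgebras
$$
T_q:\widehat\Of\longrightarrow\widehat{\Of_q}.
$$
Every $X\in U_q$ is a bounded functional on $\Of_q$. So $\phi(X)=X\circ T_q$ defines an algebra homomorphism from $U_q$ to the convolution algebra of bounded functionals on $\widehat\Of$.

\begin{thm}
Let $r\geq1$ and suppose that $|q-1|r<\theta$. Then $\phi$ takes values in $\Ur$ and extends to an isometric bijection $\Uqr\to\Ur$. Thus $\Uqr$ is a Banach algebra containing $U_q$ as a dense subalgebra, and it is isomorphic to $\Ur$. Moreover $\phi(K_\lambda)=q^{H_\lambda}$, and the pullback of $V(\lambda)$ along $\phi$ is $V_q(\lambda)$ for every dominant $\lambda$.
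\end{thm}

\begin{proof}
Put $\epsilon=|q-1|r/\theta<1$. For $u_n\in\fa_nF_{n+1}U(\g)$ we have $\|(q-1)^nu_n\|\leq\epsilon^nr$. By Proposition \ref{denominators}, $\phi(E_i)$ and $\phi(F_i)$ lie in $\Ur$. So does $\phi(K_\lambda)=\sum_k\binom{H_\lambda}{k}(q-1)^k=q^{H_\lambda}$. Hence $\phi(U_q)\subseteq\Ur$.

Say that $X\in U_q$ is \emph{close} to $x\in\g$ if $\|\phi(X)-x\|\leq\epsilon r$. We have just seen that $E_i$ and $F_i$ are close to $e_i$ and $f_i$. Also $Y_i$ is close to $h_i$, because
$$
\phi(Y_i)=\sum_{k\geq1}\binom{h_i}{k}(q_i-1)^{k-1}.
$$
If $X$ and $X'$ are close to $x$ and $x'$, then $XX'-q^aX'X$ is close to $[x,x']$. This follows from \eqref{comm} and the inequality $|q^a-1|r^2\leq\epsilon r$. By \eqref{LS} and induction on the height, each $E_\beta$ and $F_\beta$ is close, up to sign, to the corresponding Chevalley basis vector.

Let $X_1,\dots,X_D$ be the ordered list of the $F_\beta$, $Y_i$ and $E_\beta$, and let $x_1,\dots,x_D$ be the basis of $\g$ to which they are close. Then $\|\phi(X^\alpha)-x^\alpha\|\leq\epsilon r^{|\alpha|}$ for all $\alpha$. So the continuous linear map $\Uqr\to\Ur$ with $X^\alpha\mapsto\phi(X^\alpha)$ is within distance $\epsilon$ of the isometric bijection $X^\alpha\mapsto x^\alpha$. It is therefore itself an isometric bijection. It agrees with $\phi$ on $U_q$, since $q^{H_\lambda}$ is the binomial series in the $\phi(Y_i)$ used in \ref{quantum}.

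Finally, the pullback of $V(\lambda)$ is a $U_q$-module of type $\mathbf 1$ with the character of $V_q(\lambda)$, so it is isomorphic to $V_q(\lambda)$.
\end{proof}

\begin{remark}
Other normalisations of the radii, such as those by height, can be treated in the same way. Suppose the $x_j$ are given radii $r_j$ with $1\leq r_j\leq r$, for which the PBW norm on $U(\g)$ is submultiplicative. If $|q-1|r^2<\theta$, then $\|\phi(X_j)-x_j\|\leq\epsilon r<r_j$ in that norm too. So the two corresponding completions are again isometrically isomorphic.
\end{remark}

Suppose that $L$ is discretely valued, with uniformizer $\pi$. Dupr\'e's quantum Arens-Michael envelope $\wideparen{U_q}$ is the inverse limit of the completions of $U_q$ with respect to the $R$-algebras generated by the $\pi^nE_i$, $\pi^nF_i$ and $K_\lambda$ \cite[3.1]{Du1}. For large $n$, $\phi$ maps these generators into the unit ball of $\Ur$. We obtain:

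\begin{cor}
If $|q-1|r<\theta$, then $\phi$ extends to a continuous homomorphism $\wideparen{U_q}\to\Ur$ with dense image. So each Banach $\Ur$-module is a $\wideparen{U_q}$-module with the same closed submodules.
\end{cor}

\subsection{Sharpness of the radius}\label{sharp}
The converse needs no assumption on the images of the $K_\lambda$.

\begin{thm}
Let $r\geq1$. Suppose there is an $L$-algebra homomorphism $\psi:U_q\to\Ur$ such that the pullback of $V(\lambda)$ is isomorphic to $V_q(\lambda)$ for every dominant $\lambda$. Then $|q-1|r<\theta$.
\end{thm}

\begin{proof}
By the quantum Harish-Chandra isomorphism \cite[6.25--6.26]{Ja1}, there is a central $z\in U_q$ which acts on $V_q(\lambda)$ by $\sum_\alpha q^{2\langle\alpha,\lambda+\rho\rangle}$, where $\alpha$ runs over all roots. For $\lambda=n\rho$ this scalar has the form
$$
Z(n)=\sum_kc_kq^{kn},
$$
a finite sum over $k\in\Z$, in which $c_k\neq0$ for $k=2d_1$.

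We can also compute $Z(n)$ as the matrix coefficient of $\psi(z)$ at the highest weight vector of $V(n\rho)$. A PBW monomial $f^{\mathbf a}h^{\mathbf b}e^{\mathbf c}$ contributes $n^{|\mathbf b|}$ if $\mathbf a=\mathbf c=0$, and nothing otherwise. Hence $Z$ is the restriction to the non-negative integers of a power series which converges on the closed disc $|x|\leq r$.

This disc is stable under $x\mapsto x+1$, and the $q^k$ are distinct. By applying a suitable polynomial in the shift operator we can remove all terms of $Z$ but one. We get a power series $e(x)$, convergent for $|x|\leq r$, with $e(n)=q^{2d_1n}$ for all integers $n\geq0$. A non-zero convergent series has finitely many zeros on the disc, so $e(x+y)=e(x)e(y)$. Thus $e(x)=\exp(cx)$ for some $c\in L$. Since $|n!|=\theta^{n-1}$ when $n$ is a power of $p$, convergence forces $|c|r<\theta$. Then $|q^{2d_1}-1|=|e(1)-1|=|c|$. As $p\nmid2d_1$, the left hand side equals $|q-1|$.
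\end{proof}

\subsection{Integral representations}\label{integral}
We now remove the completions from $T_q$.

\begin{thm}
If $|q-1|<\theta$, then $T_q$ restricts to an isomorphism of $R$-coalgebras $\Of_R\cong\A$. Hence the category of $\A$-comodules is isomorphic to the category of representations of the group scheme $G_R$, by a functor which preserves the underlying $R$-modules and their weight spaces.
\end{thm}

\begin{proof}
Let $c$ be a matrix coefficient of $V(\lambda)$. By Theorem \ref{iso}, the functional $X\mapsto X(T_qc)=\phi(X)(c)$ on $U_q$ is a matrix coefficient of $V_q(\lambda)$, and every matrix coefficient of $V_q(\lambda)$ arises in this way. Now $U_q$ separates the elements of $\widehat{\Of_q}$. Indeed $\phi(U_q)$ is dense in $\widehat U_1$, which separates the elements of $\widehat\Of$ by \ref{affinoid}. It follows that $T_q(\Of_L)=\Of_q$. Since $T_q$ is an isometry, it matches the unit balls $\Of_R$ and $\A$. Weight spaces are preserved because $\res_H\circ T=\res$.
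\end{proof}

\subsection{The twist}\label{twist}
Let $\mathcal R$ be the universal $R$-matrix of $U_q$, which acts on tensor products of finite dimensional modules of type $\mathbf 1$. We use two standard facts about it \cite[Chapter 7 and 8.30]{Ja1}, \cite{Dr1}. First, $\mathcal R^{-1}$ is the product of $q^{-\Omega_0}$, where $\Omega_0$ is the Cartan part of $\Omega$, and of one series
\begin{equation}\label{Rmatrix}
\sum_{k\geq0}\pm q^{a_k}\frac{(q_\beta-q_\beta^{-1})^k}{[k]_{q_\beta}!}F_\beta^k\ot E_\beta^k\qquad(a_k\in\Z,\ q_\beta=q^{\langle\beta,\beta\rangle/2})
\end{equation}
for each positive root $\beta$. Second, $\mathcal R_{21}\mathcal R$ acts on the $\nu$-isotypic part of $V_q(\lambda)\ot V_q(\mu)$ by $q^{\kappa(\nu)-\kappa(\lambda)-\kappa(\mu)}$, where $\kappa(\lambda)=\langle\lambda,\lambda+2\rho\rangle$.

We will assume that $r\geq1$ and
\begin{equation}\label{small}
|q-1|\,r^2<\theta\qquad\text{and}\qquad|q-1|^{p-1}r^p<\theta^p .
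\end{equation}
The first inequality is the condition for $q^\Omega=\exp(\Omega\log q)$ to converge. It implies the second when $r^{p-2}\geq\theta^{-1}$. Both hold when $|q-1|r^2\leq|p|$.

\begin{thm}
Assume \eqref{small}, and identify $\Uqr$ with $\Ur$ by $\phi$. Then $\Delta_q$ extends continuously to $\Ur$, and $\mathcal R$ converges in $\Ur\hot\Ur$. There is an element $J\in\Ur\hot\Ur$ with $\|J-1\|<1$ and $(\varepsilon\ot\id)J=(\id\ot\varepsilon)J=1$, such that
$$
\Delta_q=J\Delta(\cdot)J^{-1},\qquad\mathcal R=J_{21}\,q^\Omega J^{-1}.
$$
The element $\Phi=(\id\ot\Delta)(J)^{-1}J_{23}^{-1}J_{12}(\Delta\ot\id)(J)$ is $\g$-invariant, and $(\Ur,\Delta,\Phi,q^\Omega)$ is a quasitriangular quasi-bialgebra. Its Banach modules form a braided monoidal category equivalent to that of Banach $\Uqr$-modules.
\end{thm}

\begin{proof}
Let $ge^f$ be the symbol of the functional $J$ in Theorem \ref{rigidity}(ii), and set $t=q-1$. The norm on $\Ur\hot\Ur$ is the Gauss norm of radius $r$ on symbols. The term of order $n\geq1$ in $g$ has norm at most $\epsilon^n$, where $\epsilon=|q-1|r/\theta<1$. The term of order $n\geq1$ in $f$ has norm at most
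$$
r\,(|q-1|r)^n\,|p|^{-\lfloor n/(p-1)\rfloor}.
$$
These numbers tend to $0$, and the largest occurs at $n=1$ or $n=p-1$. By \eqref{small} it is less than $\theta$. So $ge^f$ converges, and $J$ specialises to an element of $\Ur\hot\Ur$ with $\|J-1\|<1$. Transposing Theorem \ref{rigidity}(ii) gives $\Delta_q=J\Delta(\cdot)J^{-1}$ on $U_q$, and so $\Delta_q$ extends continuously.

Applying the counit shows that $c_1=(\id\ot\varepsilon)J$ and $c_2=(\varepsilon\ot\id)J$ are central. Replacing $J$ by $\varepsilon(c_1)J(c_1\ot c_2)^{-1}$, we may assume that both are $1$.

Since $|q-1|<\theta$, we have $|[k]_{q_\beta}|=|k|$. So the $k$-th term of \eqref{Rmatrix} has norm at most $(|q-1|r^2/\theta)^k$. The same bound holds for the terms of $q^{-\Omega_0}$. Thus $\mathcal R$ converges and $\|\mathcal R-1\|<1$. It satisfies the axioms of an $R$-matrix, because by \ref{affinoid} these can be checked on finite dimensional modules.

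The element $\mathcal R'=J_{21}^{-1}\mathcal RJ$ commutes with $\Delta(\Ur)$. The element $\mathcal R'_{21}\mathcal R'=J^{-1}\mathcal R_{21}\mathcal RJ$ acts on the $\nu$-isotypic part of $V(\lambda)\ot V(\mu)$ by $q^{\kappa(\nu)-\kappa(\lambda)-\kappa(\mu)}$. So it equals $q^{2\Omega}$. Now $\Omega$ commutes with every invariant element of $\Ur\hot\Ur$, since $2\Omega=\Delta(c)-c\ot1-1\ot c$ for the Casimir element $c$. Hence $X=\mathcal R'q^{-\Omega}$ is invariant, with $X_{21}=X^{-1}$ and $\|X-1\|<1$. As $p$ is odd, the binomial series for $X^{\pm1/2}$ converge. Replacing $J$ by $JX^{-1/2}$ preserves all the properties obtained so far, and it replaces $\mathcal R'$ by $X^{-1/2}\mathcal R'X^{-1/2}=q^\Omega$.

Coassociativity of $\Delta_q$ says exactly that $\Phi$ is invariant. Finally, $(\Ur,\Delta,\Phi,q^\Omega)$ is the twist by $J^{-1}$ of the quasitriangular bialgebra $(\Ur,\Delta_q,\mathcal R)$. The last assertions are the formal properties of twisting \cite[Section 1]{Dr2}.
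\end{proof}

\subsection{Quantized distribution algebras}\label{groups}
Let $\Gamma=G(\Z_p)$, fix $n\geq0$ and put $r=|p|^{-n}$. The exponential series embeds the congruence subgroup $\Gamma_{n+1}=\exp(p^{n+1}\g_{\Z_p})$ in $\Ur^\times$. So we may form the crossed product
$$
D_n=\Ur\rtimes_{\Gamma_{n+1}}\Gamma=\bigoplus_{\gamma\in\Gamma/\Gamma_{n+1}}\Ur\,\gamma ,
$$
with the maximum norm. It is a Banach Hopf algebra in which the elements of $\Gamma$ are grouplike. The inverse limit of the $D_n$ is the algebra of locally analytic distributions on $\Gamma$ \cite[Section 6.5]{Ar}.

\begin{thm}
Suppose that $|q-1|\leq|p|^{2n+1}$. Then $\Delta_q=J\Delta(\cdot)J^{-1}$ and $\mathcal R$ make the algebra $D_n$ into a quasitriangular Banach Hopf algebra, which contains $U_q$ as a Hopf subalgebra.
\end{thm}

\begin{proof}
Condition \eqref{small} holds. A $\g$-invariant operator on a finite dimensional module is $G$-invariant, so by \ref{affinoid} the elements $\Phi$ and $q^\Omega$ are fixed by $\Gamma$. Hence $\Delta_q$ is coassociative on all of $D_n$, and $\mathcal R$ intertwines it with its opposite. The other axioms of a quasitriangular bialgebra follow from Theorem \ref{twist}.

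For the antipode, consider the Banach algebra of bounded linear endomorphisms of $D_n$ under convolution with respect to $\Delta_q$. We have $\|\Delta_q-\Delta\|<1$. So the two convolution products of the identity with the classical antipode are at distance less than $1$ from the unit. They are therefore invertible, and so is the identity. Its inverse is the required antipode.
\end{proof}

\end{document}
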